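\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proofof}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{Can Maker always build a spanning tree quickly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the duration of Maker-Breaker games in which Maker wants a copy of a given spanning tree of $K_n$. Ferber, Hefetz and Krivelevich suggested that she can win such a $(1:b)$ game within $n+o(n)$ moves whenever she can win it at all. We disprove this. For every $h\geq 3$ we give a tree of maximum degree about $n^{1/h}$ and a bias for which Maker wins, but needs $n^{1+1/h-o(1)}$ moves. We also show that if Maker claims $a\geq 2$ edges per move, then she builds every tree in $(1+o(1))n/a$ moves, for all $b$ up to a polylogarithmic factor below the threshold bias.
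\end{abstract}

\section{Introduction}

Let $T$ be a tree on $n$ vertices and let $a,b$ be positive integers. In the $(a:b)$ \emph{Maker-Breaker $T$-game}, two players alternately claim edges of $K_n$. Breaker moves first and takes $b$ edges per move, while Maker takes $a$. Maker wins once her graph contains a copy of $T$, and Breaker wins if this never happens. The \emph{duration} $\tau_T(a:b)$ is the smallest number of moves within which Maker can force a win, and it is $\infty$ if she cannot. Clearly $\tau_T(a:b)\geq (n-1)/a$. For background on positional games we refer to~\cite{HKSS}.

In the classical games with sparse spanning winning sets, Maker wastes very few edges. For $b\leq(1-\eps)n/\ln n$ she builds some spanning tree in $n-1$ moves~\cite{GS}, and a Hamilton cycle in $n+o(n)$ moves~\cite{BCNNRS}; see also~\cite{MS}. Clemens and Mikala\v{c}ki~\cite{CM} determined, exactly or up to one move, the duration of the fair $(a:a)$ games for perfect matchings, Hamilton cycles, path factors and star factors.

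The $T$-game was introduced by Ferber, Hefetz and Krivelevich~\cite{FHK}. They proved that $\tau_T(1:b)=n+o(n)$ if $b\leq n^{\alpha}$ and $\Delta(T)\leq n^{\eps}$, where $\alpha<0.005$ and $\eps<0.05$. For trees of bounded degree, $\tau_T(1:1)\leq n+1$ was shown in~\cite{CFGHL}. Maker is known to win for larger biases and degrees~\cite{AABCHM,HY,JKS}, by strategies that are not designed to be fast. The following question is raised in the introduction of~\cite{FHK}, where a positive answer is described as plausible.

\begin{question}\label{q}
Is $\tau_T(1:b)=n+o(n)$ whenever Maker wins the $(1:b)$ $T$-game?
\end{question}

Our main result answers it negatively. Fix $h\geq 3$, let $n$ be large, and put $k=\lceil n^{1/h}\rceil$ and $t=\lfloor k/(2h+1)\rfloor$. The tree $T_{n,h}$ has three parts. Its \emph{core} is the complete $k$-ary tree of height $h-1$. Its \emph{tail} is a path with $t(2h+1)$ edges that starts at the root. All remaining vertices are leaves, attached as evenly as possible to the $k^{h-1}$ deepest vertices of the core, so that each of these gets between $1$ and $k$ leaves. Thus $\Delta(T_{n,h})\leq k+1$, and fewer than $k$ vertices have distance more than $h$ from the root.

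\begin{theorem}\label{main}
Let $h\geq 3$. For every large enough $n$ the following holds for $T=T_{n,h}$ and every bias $b=n^{1-1/h}/\kappa$ with $\kappa\geq 1$.
\begin{enumerate}[(a)]
\item If $\kappa\geq \ln^6 n$, then Maker wins the $(1:b)$ $T$-game.
\item $\displaystyle \tau_T(1:b)\geq \frac{n^{1+1/h}}{\kappa^{3h}\ln^5 n}$.
\end{enumerate}
\end{theorem}

No $(1:b)$ game on $K_n$ lasts longer than $n^2/b=\kappa n^{1+1/h}$ rounds, so we obtain the following.

\begin{corollary}\label{cor}
Let $h\geq 3$ and $T=T_{n,h}$. If $b=\lfloor n^{1-1/h}/\ln^7 n\rfloor$, then $\tau_T(1:b)=n^{1+1/h+o(1)}$. If $b=\lfloor n^{1-1/h-\gamma}\rfloor$ with $0<\gamma<1/(3h^2)$, then $n^{1+1/h-3h\gamma-o(1)}\leq\tau_T(1:b)<\infty$.
\end{corollary}

Hence the answer to Question~\ref{q} is negative even for trees of maximum degree at most $n^{\eps}$, for any $\eps>0$, and on a polynomially wide range of biases. At the top of this range, Breaker survives until a $1/(\ln n)^{O(1)}$ fraction of the whole board has been claimed.

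Secondly, we show that the delay disappears when Maker claims two edges per move.

\begin{theorem}\label{fast}
Let $a\geq 2$ be fixed. For every tree $T$ on $n$ vertices and every $b\leq n/(\Delta(T)\ln^6 n)$,
$$\tau_T(a:b)=\frac{n}{a}+O\left(\frac{n}{\ln n}\right).$$
\end{theorem}

For every tree, the range of $b$ is optimal up to the logarithmic factor, because Breaker wins if $b\geq 9an/\Delta(T)$ (see the end of Section~\ref{secFast}). Theorem~\ref{fast} applies to all the trees and biases of Corollary~\ref{cor}.

\medskip

\textbf{Methods.} For Theorem~\ref{fast} we use the scheme of Clemens and Mikala\v{c}ki~\cite{CM}. They keep track of the opponent's edges at the vertices that still matter, and regularly spend a step on the vertex where these edges have piled up most. This leaves an almost clean position, which is finished by a matching or by two edges claimed in one move. Theorem~\ref{fast} carries this scheme over to arbitrary trees and large $b$.

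In Theorem~\ref{main}(b), Breaker's bookkeeping is similar. He watches the vertices at which a branching tree is growing, closes off the worst one, and only then picks vertices to keep far away from it. Maker can beat this strategy by choosing her root last, but first she has to give many edges to almost every vertex.

Several other ingredients are known. Small radius was used as an obstruction to spanning trees in~\cite{JKS}. Blocking all short paths between two vertices is Breaker's strategy in the diameter game~\cite{BMP}, and it was combined with claiming all edges near these vertices in~\cite{BBCMMS}. Maker's random choices follow Krivelevich~\cite{K}.

\medskip

{\bf Notation and terminology.} We write $\lambda=\ln n$ and $V=V(K_n)$, and assume throughout that $n$ is large. Implicit constants depend only on $h$ or $a$. For a graph $G$, let $N_G(X)$ be the set of vertices with a neighbour in $X$, and let $e_G(X,Y)$ be the number of edges with one end in $X$ and the other in $Y$. The length of a path is its number of edges.

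The graphs of Maker and Breaker are $M$ and $B$, and unclaimed edges are \emph{free}. A \emph{round} is a move of Breaker together with Maker's reply. A player who has steps left over, or is asked to claim an edge that he or she already owns, claims arbitrary free edges instead.

\medskip

Section~\ref{secPre} collects our tools. We prove Theorem~\ref{main}(b) in Section~\ref{secBreaker}, Theorem~\ref{main}(a) in Section~\ref{secMaker}, and Theorem~\ref{fast} in Section~\ref{secFast}. Some open problems follow in Section~\ref{secOpen}.

\section{Preliminaries}\label{secPre}

We use two known results on biased games.

\begin{theorem}[Beck~\cite{Beck}]\label{beck}
Let $\mathcal F$ be a family of subsets of a finite board with $\sum_{F\in\mathcal F}2^{-|F|/q}<1/2$. A player who claims one element per move, against an opponent who claims $q$, can get an element of every $F\in\mathcal F$, even as the second player.
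\end{theorem}

\begin{proposition}[{\cite[Proposition~2.8]{FHK}}]\label{matching}
Let $r$ be large and $q\leq r/(12\log_2 r)$. In the $(1:q)$ game on a spanning subgraph of $K_{r,r}$ with minimum degree $r-o(r)$, Maker can claim a perfect matching within $O(r\log r)$ moves.
\end{proposition}

The next lemma controls the rule of serving the worst vertex first. It is a variant of the box game arguments in~\cite{FHK,GS}.

\begin{lemma}\label{box}
Consider $\ell$ boxes, each of which is initially active and has load $0$. A box may become inactive at any time, and then stays so. Time is divided into periods, in each of which the loads increase by at most $Q$ in total. At the end of each period we serve an active box that maximizes its load minus $2Q$ times the number of its earlier services. Then, at every moment, an active box that has been served $i$ times has load at most $2Q(i+\ln \ell+1)$.
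\end{lemma}

\begin{proof}
Give a box with load $y$ and $i$ services the weight $\exp(y/(2Q)-i)$. Consider the boxes that are active at the end of a period, and let $w$ be their largest weight just before the service. Since $e^{z}-e^{z-\delta}\leq\delta e^z$, their total weight grew by at most $w/2$ during the period. The service lowers it by $(1-1/e)w>w/2$. So the active boxes have total weight at most $\ell$ at the start of every period. The bound follows, as a load grows by at most $Q$ within a period.
\end{proof}

We also need a potential argument for sets that grow during the game, in the spirit of the Spooky Box Game of~\cite{ABKNP}.

\begin{lemma}\label{grow}
Let $F_1,\ldots,F_\ell$ be subsets of the board which may grow after each move of Maker, but never have more than $f$ elements. In the $(1:q)$ game with $q\geq 2$, Breaker can ensure for every $i$ that Maker claims at most $2f/q+\log_2\ell$ elements which belong to $F_i$ when she claims them.
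\end{lemma}

\begin{proof}
Let $m_i$ and $b_i$ count the elements that Maker and Breaker claimed while these belonged to $F_i$, and put $w_i=2^{m_i}(1-1/q)^{b_i}$. The weight of a free element is the sum of the $w_i$ over the sets containing it. Breaker claims $q$ elements one after another, each time one of largest weight. Each of them lowers $\sum_i w_i$ by its weight divided by $q$.

Weights do not increase during his move. Hence Maker's next element is no heavier than any of his was, and it raises $\sum_i w_i$ by its weight. Thus $\sum_i w_i\leq\ell$ throughout, which gives $2^{m_i}\leq \ell(1-1/q)^{-f}\leq \ell\cdot 4^{f/q}$.
\end{proof}

Finally, we use Chernoff's inequality in the following form. If each of $r$ trials succeeds with probability at least $\pi$, whatever happened before, then fewer than $r\pi/2$ of them succeed with probability at most $e^{-r\pi/8}$.

\section{Delaying Maker in the $(1:b)$ game}\label{secBreaker}

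\begin{proofof}{Theorem~\ref{main}(b)}
Put $\eps=\kappa^{-h}/\lambda$ and $N=\lfloor\eps^3n^{1+1/h}/\lambda^2\rfloor$. We show that Breaker can ensure the following after $N$ rounds: for every vertex $\rho$, at least $k$ vertices have distance more than $h$ from $\rho$ in $M$. Then no vertex can be the root of a copy of $T_{n,h}$, and so $\tau_T(1:b)>N$. In this section, degrees, paths and distances refer to $M$.

We may assume that $N\geq n-1$, since otherwise there is nothing to prove. Then $\eps^3n^{1/h}\geq\lambda^2/2$, and in particular $b$ is large. Set
$$b'=\lfloor b/5\rfloor,\qquad d=\lceil n/b'\rceil+1,\qquad D=\lceil\eps d\rceil,\qquad q=\eps^2d/\lambda .$$
We have $d=\Theta(\kappa n^{1/h})$ and $d\geq k$. Therefore
\begin{equation}\label{par}
\eps d^{h-1}=O(b/\lambda),\qquad \eps d^h=O(n/\lambda),\qquad \eps^3d\geq\lambda^2/2,\qquad N\leq \eps^3nd/\lambda^2 .
\end{equation}

Call a vertex \emph{large} if its degree is at least $D$. We write $v\to z$ if Maker owns $vz$ and $v$ was large just before she claimed it. Let $x(v)$ be the number of paths $vzy$ such that $v\to z$ and $zy$ was claimed after $vz$.

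During the game, Breaker declares certain ordered pairs $(\rho,u)$ to be \emph{guarded}. A \emph{threat} is a free edge whose addition to $M$ would bring a guarded pair within distance $h$.

\medskip

{\bf Breaker's strategy.} Each of his moves has four parts.
\begin{itemize}
\item[(B1)] At each end of Maker's last edge he claims $b'$ free edges, or all of them if there are fewer.
\item[(B2)] He claims $b'$ edges according to Lemma~\ref{grow}, applied to the sets $F_z=\{zv:\ v\neq z \text{ is large}\}$ for $z\in V$.
\item[(B3)] The rounds are grouped into periods of $2d$ rounds. At the end of each period he selects, among the vertices not selected before, a vertex $\rho$ that maximizes $x(\rho)$. In the first $d$ rounds of the next period he claims all free edges at $\rho$, at most $b'$ per round.

If $\rho$ then has degree at least $2D$, he declares one new pair $(\rho,u)$ guarded in each of the following $k$ rounds. He chooses $u$ so that it is not large, has distance more than $h$ from $\rho$, and is so far the second entry of fewer than $\eps d$ guarded pairs. When this period is over, $\rho$ is called \emph{finished}.
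\item[(B4)] He claims all threats.
\end{itemize}

The first three parts use at most $4b'$ edges. We have to check that $u$ exists in (B3) and that (B4) needs at most $b'$ edges. The following claims concern the first $N$ rounds, as long as Breaker has followed the strategy.

\begin{claim}\label{deg}
Every degree is at most $d$. For every vertex $z$ there are at most $q$ vertices $v$ with $v\to z$.
\end{claim}

\begin{proof}
By (B1), a vertex of degree $i+1$ is incident with at least $ib'$ edges of Breaker. This gives the first statement. By~\eqref{par}, there are at most $2N/D\leq2\eps^2n/\lambda^2$ large vertices. If $v\to z$, then $zv$ belonged to $F_z$ when Maker claimed it. By Lemma~\ref{grow}, the number of such $v$ is at most
$$\frac{4\eps^2n}{\lambda^2b'}+\log_2 n\leq \frac{4\eps^2d}{\lambda^2}+\frac{4\eps^3d}{\lambda}\leq q ,$$
where we used~\eqref{par} and $\eps\leq1/\lambda$.
\end{proof}

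\begin{claim}\label{unfinished}
Let $v$ be a vertex that is not finished.
\begin{enumerate}[(i)]
\item For $2\leq i\leq h$, only $O(\eps d^i)$ paths of length $i$ start at $v$.
\item Only $O(\eps d)$ neighbours of $v$ have degree at least $2D$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{deg}, a move of Maker raises the sum of all values $x(\cdot)$ by at most $2q$. Apply Lemma~\ref{box} with $Q=4qd$, where the vertices are the boxes, $x(\cdot)$ is the load, and a vertex is active until it is selected. A selected vertex gains at most $Q$ more before it is finished. Hence $x(v)=O(qd\lambda)=O(\eps^2d^2)$.

The neighbours $z$ of $v$ are of three kinds. At most $D$ of them were joined to $v$ before $v$ was large. At most $q$ of them satisfy $z\to v$. Every other neighbour $z$ satisfies $v\to z$ and had degree less than $D$ just before $vz$ was claimed.

A path $vzy$ with $z$ of the third kind is either counted by $x(v)$, or it uses one of the fewer than $D$ earlier edges at $z$. So the number of paths of length $2$ from $v$ is at most
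$$(D+q)d+x(v)+dD=O(\eps d^2).$$
Each further step multiplies this by at most $d$, which proves (i).

If a neighbour of the third kind now has degree at least $2D$, then it contributes at least $D$ to $x(v)$. So the number in (ii) is at most $D+q+x(v)/D=O(\eps d)$.
\end{proof}

By Claim~\ref{unfinished}(i) and~\eqref{par},
\begin{equation}\label{ball}
\text{only $O(n/\lambda)$ vertices are within distance $h$ of a vertex that is not finished.}
\end{equation}

\begin{claim}\label{follow}
Breaker can follow the strategy for $N$ rounds, and every guarded pair stays at distance more than $h$.
\end{claim}

\begin{proof}
We use induction on the number of rounds. After Breaker's previous move there was no threat. So Maker's last edge $e$ did not bring any guarded pair within distance $h$.

Suppose that (B3) asks for a new pair $(\rho,u)$. Then $\rho$ is not finished, so~\eqref{ball} excludes $o(n)$ candidates for $u$. There are $o(n)$ large vertices, and fewer than $k$ vertices are already paired with $\rho$. At most one pair is declared per round, so at most $N/(\eps d)=o(n)$ vertices are the second entry of $\eps d$ or more pairs. Hence $u$ exists.

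It remains to count the threats. A threat for $(\rho,u)$ joins the last vertices of two paths $P$ and $P'$, which start at $\rho$ and $u$ and have total length at most $h-1$. We bound the number of such pairs of paths, treating each of the $O(1)$ possible lengths and positions of $e$ separately. For a pair that was guarded before this move, $P$ or $P'$ must contain $e$, since otherwise the threat would have existed earlier.

\medskip

{\bf Case 1.} \emph{The pair has just been declared.} If $P'$ has an edge, there are $O(Dd^{h-2})$ choices, because $u$ is not large. Otherwise there are $O(\eps d^{h-1})$ choices for $P$, by Claim~\ref{unfinished}(i) and $h-1\geq2$.

\medskip

{\bf Case 2.} \emph{The pair is old and $e$ lies on $P'$.} If $P'$ has length $j$, there are $O(d^{j-1})$ choices for it, and it determines $u$. Then there are at most $\eps d+1$ choices for $\rho$ and at most $d^{h-1-j}$ choices for $P$.

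\medskip

{\bf Case 3.} \emph{The pair is old and $e$ lies on $P$.} Let $z$ be the end of $e$ that comes first on $P$, and let $i$ be the length of the part of $P$ between $\rho$ and $z$. The vertex $z$ had a free edge before Maker's move, so it is not finished. The vertex $\rho$ had none, so $i\geq1$.

Since $\rho$ has degree at least $2D$, Claim~\ref{unfinished} leaves $O(\eps d^i)$ choices for the part of $P$ from $z$ back to $\rho$. Here we use (ii) for $i=1$ and (i) for $i\geq2$. Then there are at most $k\leq d$ choices for $u$. The rest of $P$ beyond $e$ and the path $P'$ have at most $h-2-i$ edges together, which gives at most $d^{h-2-i}$ choices.

\medskip

Each case contributes $O(\eps d^{h-1})$ threats. By~\eqref{par} this is $O(b/\lambda)$, so Breaker can claim all of them.
\end{proof}

Now consider any vertex $\rho$ after $N$ rounds. If it is not finished, then~\eqref{ball} applies. If it is finished and has degree less than $2D$, then only $O(Dd^{h-1})=O(n/\lambda)$ vertices are within distance $h$ of it. Otherwise it is the first entry of $k$ guarded pairs, and Claim~\ref{follow} applies. In each case at least $k$ vertices have distance more than $h$ from $\rho$.
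\end{proofof}

\section{Building the tree in the $(1:b)$ game}\label{secMaker}

\begin{proofof}{Theorem~\ref{main}(a)}
We give a random strategy that wins with probability $1-o(1)$ against any fixed strategy of Breaker. The game is finite and has perfect information, so this implies that Maker has a winning strategy.

Put $m=\lceil k\lambda^3\rceil$ and $s=\lceil n/m\rceil$, and note that $b\leq n/(m\lambda^2)$. Split $V$ into $3h+1$ \emph{classes}
$$V_1,\ldots,V_{h-1},\quad W_1,\ldots,W_{2h},\quad U,\quad Z,$$
each of size at least $\nu=\lfloor n/(3h+1)\rfloor$. The core will be placed in the classes $V_i$, with its root in $Z$. The classes $W_i$ are used for the tail, and $U$ is kept for the leaves.

\medskip

{\bf Maker's strategy.} In her even moves, until the board is exhausted, Maker uses Theorem~\ref{beck} with $q=2b$ to ensure that
\begin{equation}\label{joined}
\text{any two disjoint sets of $s$ vertices are joined by an edge of $M$.}
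\end{equation}
This is possible because $s/b\geq\lambda^2$, so that $n^{2s}2^{-s^2/(2b)}<1/2$. Her odd moves are split into two stages, and are arbitrary afterwards.

\medskip

{\bf Stage I.} For every vertex $v$ and every class $X$ there is a box $(v,X)$. Its load is the number of Breaker's edges from $v$ to $X$, and it is active until it has been served $m$ times. Maker serves the boxes as in Lemma~\ref{box} with $Q=4b$, one per odd move. To serve $(v,X)$, she \emph{chooses} an edge from $v$ to $X$ and claims it. The choice is uniformly random among the edges that are not Breaker's and have not been chosen for this box before. The stage ends when no box is active.

\medskip

{\bf Stage II.} Maker picks a vertex $\rho\in Z$ of smallest degree in $B$. In her next $k$ odd moves she chooses and claims edges from $\rho$ to $V_1$. Each is uniformly random among the edges that are not Breaker's and have not been chosen in this stage.

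\medskip

Let $G\subseteq M$ be the graph of all chosen edges. Let $C_1\subseteq V_1$ be the set of the $k$ vertices joined to $\rho$ in Stage II. Let $X_1$ consist of $C_1$ and all neighbours of $\rho$ in $B$ at the end of Stage II.

We first check that Maker can follow the strategy. By Lemma~\ref{box}, an active box has load $O(bm)=O(n/\lambda^2)$. Stage I lasts $O(nm)$ rounds, in which Breaker claims $O(n^2/\lambda^2)$ edges. So $\rho$ has degree $O(n/\lambda^2)$ in $B$ when it is picked, and it gains $O(bk)=O(n/\lambda^2)$ more in Stage II. Thus $|X_1|\leq n/\lambda$, and every choice in either stage is made among at least $\nu/2$ edges. Moreover, every vertex has at least $m$ neighbours in $G$ in every class.

For $u\neq\rho$, let $R(u)$ be the set of vertices $y_1$ for which $G$ contains a path $uy_{h-1}\ldots y_1$ with $y_i\in V_i$ for all $i$. Such a path avoids $\rho$, so $R(u)$ is determined by Stage I. Put $p=6m/\nu=O(m/n)$.

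\begin{claim}\label{random}
There is a constant $K=K(h)$ such that, with $r=(m/3)^{h-1}/K$, the following hold with probability $1-o(1)$.
\begin{itemize}
\item[(G1)] $\Delta(G)=O(m)$.
\item[(G2)] $e_G(X,Y)\leq 6p|X||Y|+3\lambda(|X|+|Y|)$ for all $X,Y\subseteq V$.
\item[(G3)] Any two vertices are joined in $G$ by at most $K$ paths of length at most $h-1$.
\item[(G4)] If $u\neq\rho$ and $|R(u)\setminus X_1|\geq r$, then $|R(u)\cap C_1|\geq kr/(2n)$.
\end{itemize}
\end{claim}

\begin{proof}
Label each choice by its box and its number within that box, or by its number in Stage II. A given edge can be produced by at most $3m$ labels. Whatever happened before, a choice produces a given edge with probability at most $2/\nu$, and different edges need different labels. Summing over all assignments of labels, we get
$$\Pr(F\subseteq E(G))\leq p^{|F|}\quad\text{for every fixed set $F$ of edges.}$$
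Consequently, if $j\geq6pf$, then $G$ contains at least $j$ out of $f$ given edges with probability at most $(epf/j)^j\leq2^{-j}$. A union bound gives (G1). It also gives (G2), where a pair of non-empty sets fails with probability at most $n^{-2(|X|+|Y|)}$.

For $2\leq i\leq h-1$ we have $n^{i-1}p^i\leq n^{-1/h+o(1)}$. So the probability that some two vertices are joined by $3h$ internally disjoint paths of length $i$ is at most $n^2(n^{i-1}p^i)^{3h}=o(1)$. Suppose that this happens for no $i$, and let $K_i$ be the largest number of paths of length $i$ between two vertices. All such paths between two given vertices meet a set of at most $3h^2$ inner vertices. Splitting them there, we get $K_i\leq3h^2\sum_{j=1}^{i-1}K_jK_{i-j}$, while $K_1\leq 1$. This proves (G3).

For (G4), fix $u$. Call a choice in Stage II a success if it hits $R(u)$, or if fewer than $r$ vertices of $R(u)$ are available for it. Each choice is a success with probability at least $r/n$. Since $k^h\geq n$, we have $kr/n=\Omega(\lambda^{3(h-1)})$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ there are at least $kr/(2n)$ successes for every $u$. If $|R(u)\setminus X_1|\geq r$, then every success is a hit.
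\end{proof}

From now on we assume (G1)--(G4) and show that $M$ contains $T_{n,h}$. We begin with two consequences of (G2). Let $|X|\leq n/\lambda$, and let $Y$ be the set of vertices with at least $m/2$ neighbours in $X$. Then $e_G(X,Y)\geq m|Y|/4$ and $6p|X|=O(m/\lambda)$. Therefore
\begin{equation}\label{shrink}
|Y|\leq\lambda^2|X|/m .
\end{equation}
Next, let $X'$ be a class from which at most $m/2$ vertices have been removed, and let $A\subseteq V$. Applying~\eqref{shrink} to $N_G(A)\cap X'$, we obtain
\begin{equation}\label{expand}
|N_G(A)\cap X'|\geq\min\{m|A|/\lambda^2,\ n/\lambda\}.
\end{equation}

For $1\leq i\leq h-1$, let $X_{i+1}$ be the set of vertices with at least $m/2$ neighbours in $X_i$. By~\eqref{shrink},
$$|X_h|\leq\frac n\lambda\left(\frac{\lambda^2}{m}\right)^{h-1}\leq\frac k\lambda\leq t .$$
The vertices of $X_h$ are those that Breaker may have kept far from $\rho$. We will put them on the tail.

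\begin{claim}\label{core}
The graph $G$ contains a copy of the core with root $\rho$ and with its $i$-th level in $V_i$, such that every $u\notin X_h\cup\{\rho\}$ has at least $\lambda^2$ neighbours in its last level.
\end{claim}

\begin{proof}
Let $u\notin X_h\cup\{\rho\}$. A vertex outside $X_{i+1}$ has at least $m/2$ neighbours in $V_i\setminus X_i$. Hence there are at least $(m/3)^{h-1}$ paths $uy_{h-1}\ldots y_1$ with $y_i\in V_i\setminus X_i$. By (G3), $|R(u)\setminus X_1|\geq r$.

So (G4) gives $\Omega(\lambda^{3(h-1)})$ paths $\rho y_1\ldots y_{h-1}$ with $y_i\in V_i$ and $y_{h-1}\in N_G(u)$, whose vertices $y_1$ are distinct and lie in $C_1$. By (G3), each vertex other than $\rho$ lies on at most $K$ of them. We can therefore pick greedily a family $\Pi(u)$ of $\Omega(\lambda^{3(h-1)})$ such paths which share only $\rho$.

For $1\leq i\leq h-2$, put $C_{i+1}=N_G(C_i)\cap V_{i+1}$. By (G3), a vertex of $C_{i+1}$ has at most $K$ neighbours in $C_i$. Let each such vertex pick one of these neighbours as its parent, uniformly and independently. Together with the edges from $\rho$ to $C_1$, this defines a tree.

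A vertex of $C_i$ with $i\leq h-2$ has at least $m/K$ children in expectation. The paths of $\Pi(u)$ lie in the tree independently, each with probability at least $K^{-(h-2)}$. By Chernoff's inequality, we can fix an outcome in which each of these vertices has at least $k$ children, and for every $u$ the tree contains $\Omega(\lambda^{3(h-1)})$ paths of $\Pi(u)$.

Now let each vertex of $C_1\cup\dots\cup C_{h-2}$ keep a uniformly random set of $k$ of its children, independently. The part of the tree that stays attached to $\rho$ is a copy of the core. By (G1), a given child is kept with probability $\Omega(k/m)=\Omega(\lambda^{-3})$. So the remaining paths of $\Pi(u)$ survive independently, each with probability $\Omega(\lambda^{-3(h-2)})$. The expected number of survivors is $\Omega(\lambda^3)$. By Chernoff's inequality, there is an outcome with at least $\lambda^2$ survivors for every $u$. Their last vertices are the required neighbours.
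\end{proof}

{\bf The tail.} Fix this copy of the core, and let $P$ be its last level. Take distinct vertices $u_1,\ldots,u_t$ outside the core which include all vertices of $X_h$ that are not in the core, and put $u_0=\rho$. For $j=1,\ldots,t$ we join $u_{j-1}$ to $u_j$ by a path of length $2h+1$ through $W_1,\ldots,W_{2h}$.

To do so, remove $u_1,\ldots,u_t$ and the vertices of the earlier paths from these classes. This removes at most $k\leq m/2$ vertices. Apply~\eqref{expand} $h$ times, starting from $u_{j-1}$ and going through $W_1,\ldots,W_h$. Since $(m/\lambda^2)^h\geq n$, we reach at least $n/\lambda\geq s$ vertices of $W_h$. In the same way, starting from $u_j$ and going through $W_{2h},\ldots,W_{h+1}$, we reach at least $s$ vertices of $W_{h+1}$. By~\eqref{joined}, an edge of $M$ joins the two sets and completes the path. The $t$ paths form the tail.

\medskip

{\bf The leaves.} Let $L$ be the set of vertices outside the core and the tail. Then $L\cap X_h=\emptyset$, and $L$ contains all but at most $k$ vertices of $U$. For $A\subseteq P$, let $\ell(A)$ be the number of leaves that have to be attached to $A$. So $|A|\leq\ell(A)\leq k|A|$ and $\ell(P)=|L|$. By Hall's theorem, it suffices to show that $|N_M(A)\cap L|\geq\ell(A)$ for all $A\subseteq P$.

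If $|A|\leq s$, this follows from~\eqref{expand} with $X'=U\cap L$, because $m/\lambda^2\geq k$ and $n/\lambda\geq ks$.

Let $|A|>s$, and put $S=L\setminus N_M(A)$ and $S'=N_G(S)\cap P$. Then $S'\subseteq P\setminus A$, and $|S|<s$ by~\eqref{joined}. Claim~\ref{core} gives $e_G(S,S')\geq\lambda^2|S|$. If $|S'|<|S|$, then (G2) and $ps=O(1)$ would give $e_G(S,S')=O(\lambda|S|)$, a contradiction. Hence $|S'|\geq|S|$, and
$$\ell(A)\leq|L|-|S'|\leq|L|-|S|=|N_M(A)\cap L| .$$
So all leaves can be attached, and $M$ contains $T_{n,h}$.
\end{proofof}

\section{Fast embedding in the $(a:b)$ game}\label{secFast}

\begin{proofof}{Theorem~\ref{fast}}
Only the upper bound needs a proof. Put $\Delta=\Delta(T)$ and
$$w=\lfloor n/\lambda^2\rfloor,\qquad R=\lceil\lambda^2\rceil,\qquad Q=2bR,\qquad\theta=2Q(\lambda+1).$$
The bound on $b$ gives $\Delta\theta=O(n/\lambda^3)=o(w)$.

More than $n/2$ vertices of $T$ have degree at most $2$. A maximal independent set of such vertices that contains all leaves has size at least $n/6$. After discarding some of its vertices of degree $2$, we get an independent set $Z$ with $|Z|\geq\lfloor n/\lambda\rfloor$ that consists of all leaves and at most $n/\lambda$ vertices of degree $2$. Root $T$ at a vertex outside $Z$. Then every vertex outside $Z$ has a child.

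Maker maintains a partial embedding of $T$ such that she owns the image of every edge between embedded vertices. A vertex of $K_n$ is \emph{vacant} if it is not in the image. It is \emph{open} if it is the image of a vertex that has an unembedded neighbour.

She embeds a vertex only after all its ancestors outside $Z$. Hence, at that moment, a vertex outside $Z$ has at most one embedded neighbour, and a vertex of $Z$ has at most two. To embed it, she picks a vacant vertex that has no edge of $B$ to the images of these neighbours, and claims the one or two edges needed, if any, within the same move.

\medskip

{\bf Maker's strategy} has two stages.

\medskip

{\bf Stage I.} This stage ends as soon as at most $w$ vertices are unembedded. Every $R$-th move is \emph{special}. In her other moves Maker embeds first the vertices outside $Z$ from the root downwards, then the leaves, and then the remaining vertices of $Z$. She uses all her $a$ steps for the first two groups, and embeds one vertex per move in the third.

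For the special moves, regard every $v\in V$ as a box whose load is its degree in $B$ and which is active while $v$ is vacant or open. Maker selects $v$ as in Lemma~\ref{box} and serves it as follows.
\begin{itemize}
\item[(S1)] If $v$ is open, she embeds one more neighbour of its preimage.
\item[(S2)] If $v$ is vacant and some vertex outside $Z$ is unembedded, she takes such a vertex $y$ closest to the root, and a child $y'$ of $y$. She embeds $y$ at another vacant vertex that has no edge of $B$ to $v$, and then embeds $y'$ at $v$. This needs at most two edges, which she claims in the same move.
\item[(S3)] If $v$ is vacant and all vertices outside $Z$ are embedded, she embeds some vertex of $Z$ at $v$.
\end{itemize}

{\bf Stage II.} Maker embeds the remaining vertices by means of Proposition~\ref{matching}. The details are given below.

\medskip

We now show that Maker can follow both stages, and count her moves.

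\medskip

{\bf Stage I.} A vacant vertex has never been served, and an open vertex has been served at most $\Delta$ times. By Lemma~\ref{box},
\begin{equation}\label{clean}
\text{vacant vertices have degree at most $\theta$ in $B$, and open ones at most $2\Delta\theta$.}
\end{equation}
So whenever Maker needs a vacant vertex, at most $4\Delta\theta+1=o(w)$ of the more than $w$ vacant vertices are excluded. In (S3), each edge of $B$ at $v$ excludes at most $\Delta$ vertices of $T$, so only $\Delta\theta=o(w)$ of the more than $w$ unembedded vertices are excluded. Thus Maker can follow Stage I.

Every move embeds a vertex, so there are at most $n/R$ special moves. Each of them embeds at most one vertex of $Z$. Since $|Z|-n/R>w$, all vertices outside $Z$ are embedded when the stage ends. In all but at most $n/R+n/\lambda+2$ moves, Maker adds $a$ edges to her copy of $T$. Hence Stage I lasts at most $n/a+O(n/\lambda)$ rounds.

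\medskip

{\bf Stage II.} Now $r\in\{w-1,w\}$ vertices of $T$ are unembedded. They lie in $Z$, so each has at most two neighbours, and these are embedded. Consider all pairs $(z,u)$ with $z$ unembedded and $u$ vacant, which form a copy of $K_{r,r}$. Call $(z,u)$ \emph{bad} if Breaker owns an edge from $u$ to the image of a neighbour of $z$.

By~\eqref{clean}, every $z$ and every $u$ initially lies in at most $4\Delta\theta=o(r)$ bad pairs. In one move, Maker can secure any pair that is not bad, by claiming its one or two edges. A secured pair never becomes bad. A move of Breaker creates at most $b\Delta\leq r/(12\log_2r)$ new bad pairs.

Maker treats the new bad pairs as her opponent's moves in the game of Proposition~\ref{matching}. She thus secures a perfect matching within $O(r\log r)=O(n/\lambda)$ rounds, and this completes a copy of $T$.
\end{proofof}

Finally, we justify the remark after Theorem~\ref{fast}. Let $b\geq9an/\Delta(T)$. If $\Delta(T)\leq2a$, then Breaker isolates a vertex in his first move. Otherwise he answers each edge of Maker by claiming $\lfloor b/(2a)\rfloor$ free edges at each of its ends, or all of them if there are fewer. This keeps Maker's maximum degree at most $4an/b+a<\Delta(T)$.

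\section{Concluding remarks and open problems}\label{secOpen}

{\bf Bounded degrees.} Theorem~\ref{main} relies on a tree in which almost all vertices are within constant distance of the root, and this forces polynomial degrees. It remains open whether Question~\ref{q} has a positive answer for trees of bounded maximum degree.

\medskip

{\bf Optimal exponents.} For which pairs $(\alpha,\eps)$ does $\tau_T(1:b)=n+o(n)$ hold for all $b\leq n^\alpha$ and all trees with $\Delta(T)\leq n^\eps$? Theorem~\ref{main} shows that this cannot be decided by asking, tree by tree, who wins. For $a\geq2$, by Theorem~\ref{fast} and the remark after it, the corresponding statement holds if $\alpha+\eps<1$ and fails if $\alpha+\eps>1$.

\medskip

{\bf Strong games.} In~\cite{CM}, exact durations of fair games lead to winning strategies for the first player in their strong versions. It would be interesting to remove the error term from Theorem~\ref{fast} in the case $a=b$, and to obtain such strategies for all spanning trees of bounded degree.

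\end{document}
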